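\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}

\title[Equivariant Morita equivalence for noncommutative tori]
{A short proof of equivariant Morita equivalence for finite cyclic group actions on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
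\keywords{Morita equivalence, noncommutative torus, Heisenberg group, crossed product}
\subjclass[2020]{46L55, 46L08, 22D25}

\begin{document}

\begin{abstract}
Chakraborty and Kundu proved that the noncommutative tori $A_{g\theta}$ and
$A_\theta$, for $g\in\SO(n,n|\Z)$, are equivariantly Morita equivalent for the
$\Z_k$-actions given by matrices $P^t$ and $W$, provided that
$g\rho(W^t)g^{-1}=\rho(P)$ and $1\notin\operatorname{spec}(W)$. We give a short
proof of this theorem and remove the condition on the spectrum. A single
bilinear form on $\R^{2n}$ defines a Heisenberg group on which $W$ acts by an
automorphism of finite order. The bimodule is a corner of the bimodule in the
classical imprimitivity theorem for this group, and $\Z_k$ acts on it by
substitution. Li's non-equivariant theorem is not assumed; it is the case
$W=I_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

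Fix a matrix $\theta$ in the space $\mathcal T_n(\R)$ of real skew-symmetric
$n\times n$ matrices, and write $e(r)=\exp(2\pi ir)$. The noncommutative torus
$A_\theta$ is the universal $\mathrm C^*$-algebra of a family of unitaries
$U^\theta_x$, $x\in\Z^n$, subject to
\[
 U^\theta_{x_1}U^\theta_{x_2}=\sigma_\theta(x_1,x_2)\,U^\theta_{x_1+x_2},
 \qquad \sigma_\theta(x_1,x_2)=e\bigl(\tfrac12x_1^t\theta x_2\bigr).
\]
If $W\in\GL_n(\Z)$ and $W^t\theta W=\theta$, then
$\alpha_W(U^\theta_x)=U^\theta_{Wx}$ defines an automorphism of $A_\theta$.

Rieffel \cite{Ri88} obtained Morita equivalences between noncommutative tori
from lattices in groups $M\times\widehat M$, with $M$ locally compact abelian.
Rieffel and Schwarz \cite{RS} organized them by means of the group
$\SO(n,n|\Z)$ of integral $2n\times2n$ matrices of determinant one that
preserve the quadratic form $(a,x)\mapsto a\cdot x$ on $\R^n\times\R^n$. For an
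element $g$ of this group and for $R\in\GL_n(\Z)$, put
\[
 g=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
 g\theta=(A\theta+B)(C\theta+D)^{-1},\qquad
 \rho(R)=\begin{pmatrix}R&0\\0&(R^t)^{-1}\end{pmatrix}.
\]
One says that $g\theta$ is defined if $C\theta+D$ is invertible. Li \cite{Li}
proved that $A_{g\theta}\sim_M A_\theta$ in that case, where $\sim_M$ stands
for strong Morita equivalence. Tang and Weinstein \cite{TW} gave another
approach, through Dirac structures and generators of the group.

Equivariant versions were obtained for irrational rotation algebras by
B\"onicke, Chakraborty, He and Liao \cite{BCHL}, and for particular Heisenberg
modules in higher dimensions by Chakraborty and Luef \cite{CL} and by
Chakraborty \cite{Ch}. Kundu \cite{Ku} treated noncommutative solenoids. For
general $g$, the following is the main theorem of Chakraborty and Kundu
\cite[Theorem~1.1]{CK}, who make the additional assumption
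$1\notin\operatorname{spec}(W)$.

\begin{thm}\label{thm:main}
Let $\theta\in\mathcal T_n(\R)$ and $g\in\SO(n,n|\Z)$ be such that $g\theta$ is
defined. Let $k\geq1$, and let $W,P\in\GL_n(\Z)$ satisfy
\begin{equation}\label{eq:hyp}
 W^t\theta W=\theta,\qquad W^k=I_n,\qquad g\rho(W^t)g^{-1}=\rho(P).
\end{equation}
Then $P^k=I_n$ and $P(g\theta)P^t=g\theta$, and there exists an
$A_{g\theta}$--$A_\theta$ imprimitivity bimodule that is $\Z_k$-equivariant for
$\alpha_{P^t}$ and $\alpha_W$. In particular,
\[
 A_{g\theta}\rtimes_{\alpha_{P^t}}\Z_k\sim_M A_\theta\rtimes_{\alpha_W}\Z_k.
\]
\end{thm}

The proof in \cite{CK} works inside Li's bimodule. It puts $g$ into a normal
form, builds a symplectic automorphism of $M\times\widehat M$ block by block,
implements it on the Schwartz space of $M$ by Weil's theorem, and then corrects
the implementer and the left action. These steps are needed because the normal
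form and the splitting $M\times\widehat M$ do not respect $W$.

We make neither choice. Writing $z=(a,x)$ and $gz=(b,y)$ for $z\in\R^{2n}$, we
use the alternating form
\[
 \omega(z_1,z_2)=(a_1-\theta x_1)\cdot x_2-y_1\cdot b_2,
\]
on which the effect of $W$ is evident. This form defines a Heisenberg group
$\G$ with two subgroups, one giving $A_\theta$ and its centralizer giving
$A_{g\theta}$. The imprimitivity theorem makes $C_c(\G)$ into an equivalence
between $A_{g\theta}\otimes\K$ and $A_\theta$, where $\K$ is an algebra of
compact operators. The group $\Z_k$ acts on $C_c(\G)$ by substitution, and we
cut down by an invariant rank-one projection in $\K$. Beyond basic Pontryagin
duality and $\mathrm C^*$-algebra theory, we quote only the imprimitivity
theorem and, for the last assertion, the theorem of Combes and
Curto--Muhly--Williams.

Several ingredients have earlier sources. Viewing $\theta$ through its graph in
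$\R^{2n}$ follows \cite{TW}. The form $\omega$ was suggested by the constant
curvature connections on Heisenberg modules used by Schwarz \cite{Sc}.
Proposition~\ref{prp:duality} is an equivariant form of Rieffel's duality for
lattices \cite[Theorem~2.15]{Ri88}. The untwisting in Lemma~\ref{lem:split} is
a standard device of Mackey analysis (compare \cite{Gr,ER}), and the deduction
of the Stone--von Neumann theorem from imprimitivity goes back to Mackey
\cite{Ma} and Rieffel \cite{Ri72}. What we add is the group $\G$ with its
automorphism, and the observation that these tools then suffice. We do not
compare our bimodule with Li's, and we do not revisit the classification
results of \cite{CK}.

Section~\ref{sec:prelim} states the two quoted theorems.
Section~\ref{sec:group} constructs $\G$, and Section~\ref{sec:bimodule}
constructs the bimodule and proves Theorem~\ref{thm:main}.
Section~\ref{sec:app} gives an application in which $W$ has eigenvalue~$1$.

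\section{Preliminaries}\label{sec:prelim}

\subsection{Heisenberg groups}

Let $\G$ be a second countable locally compact group containing the circle $\T$
as a central subgroup, with $\G/\T$ abelian. For $s\in\G$, the commutator
\[
 \chi_s(h)=shs^{-1}h^{-1}\in\T,\qquad h\in\G,
\]
is a character of $\G/\T$, and $s\mapsto\chi_s$ is a continuous homomorphism.

\begin{dfn}
We call $\G$ a \emph{Heisenberg group} if $s\mapsto\chi_s$ induces a bijection
of $\G/\T$ onto its Pontryagin dual.
\end{dfn}

This is the definition of \cite[\S1]{MNN}, except that no continuous section is
required. The bijection is a homeomorphism by the open mapping theorem. If
$\D\supseteq\T$ is a closed subgroup and $\D'$ is its centralizer in $\G$, the
bijection therefore restricts to a topological isomorphism
\begin{equation}\label{eq:dual}
 \D'/\T\cong\widehat{\G/\D}.
\end{equation}
All these groups are nilpotent, hence unimodular.

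Write $\delta_s$ for the unitary multiplier of a group algebra or crossed
product given by a group element $s$. The multipliers
$q_\pm=\int_\T\lambda^{\mp1}\delta_\lambda\,d\lambda$ of $C^*(\D)$ are central
projections, and we put $C^*_\pm(\D)=q_\pm C^*(\D)$. The representations of
$C^*_\pm(\D)$ are the unitary representations of $\D$ in which each
$\lambda\in\T$ acts as the scalar $\lambda^{\pm1}$.

\subsection{Imprimitivity bimodules}

The imprimitivity theorem in the following form is due to Rieffel
\cite[\S7]{Ri74}; see also \cite[Appendix~C]{RW} or \cite[Theorem~4.22]{Wi}.

\begin{thm}\label{thm:imprimitivity}
Let $\G$ be a unimodular locally compact group and $\D$ a unimodular closed
subgroup. Let $\G$ act on $C_0(\G/\D)$ by left translation. Then $C_c(\G)$
completes to a $(C_0(\G/\D)\rtimes\G)$--$C^*(\D)$ imprimitivity bimodule $X$,
whose operations are given, for $F\in C_c(\G\times\G/\D)$, $f\in C_c(\D)$ and
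$\xi,\eta\in C_c(\G)$, by
\begin{align*}
 (F\xi)(h)&=\int_\G F(s,h\D)\,\xi(s^{-1}h)\,ds,&
 {}_\bullet\langle\xi,\eta\rangle(s,h\D)
  &=\int_\D\xi(hr)\,\overline{\eta(s^{-1}hr)}\,dr,\\
 (\xi f)(h)&=\int_\D\xi(hr^{-1})\,f(r)\,dr,&
 \langle\xi,\eta\rangle_\bullet(r)&=\int_\G\overline{\xi(h)}\,\eta(hr)\,dh.
\end{align*}
\end{thm}

Let $\beta_1,\beta_2$ generate actions of $\Z_k$ on $\mathrm C^*$-algebras
$B_1,B_2$. A $B_1$--$B_2$ imprimitivity bimodule is \emph{$\Z_k$-equivariant}
if it carries a linear map $\U$ with $\U^k=\id$ such that, for $c_i\in B_i$,
\begin{gather*}
 \U(c_1\xi)=\beta_1(c_1)\,\U\xi,\qquad \U(\xi c_2)=(\U\xi)\,\beta_2(c_2),\\
 {}_\bullet\langle\U\xi,\U\eta\rangle=\beta_1({}_\bullet\langle\xi,\eta\rangle),
 \qquad
 \langle\U\xi,\U\eta\rangle_\bullet=\beta_2(\langle\xi,\eta\rangle_\bullet).
\end{gather*}

\begin{thm}[\cite{Co,CMW}]\label{thm:combes}
If such a bimodule exists, then
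$B_1\rtimes_{\beta_1}\Z_k\sim_M B_2\rtimes_{\beta_2}\Z_k$.
\end{thm}

\section{A Heisenberg group for the lattice action}\label{sec:group}

Throughout this section $\theta,g,W,P$ are as in Theorem~\ref{thm:main}, and
$\theta'=g\theta$. A point $z\in\R^{2n}$ has two sets of coordinates,
\[
 z=(a,x),\qquad gz=(b,y),\qquad a,x,b,y\in\R^n,
\]
and a subscript on $z$ is passed on to $a,x,b,y$. We have
\begin{equation}\label{eq:two-facts}
 a\cdot x=b\cdot y,\qquad\qquad a=\theta x\iff b=\theta'y.
\end{equation}
The first statement says that $g$ preserves the quadratic form. The second
holds because $g(\theta x,x)=(\theta'y,y)$ with $y=(C\theta+D)x$, and
$C\theta+D$ is invertible. Put $\gamma(y)=g^{-1}(\theta'y,y)$, so that $\gamma$
parametrizes the graph $\{a=\theta x\}$ by the coordinate $y\in\R^n$.

Consider the closed subgroups $L\subseteq\Lambda\subseteq H$ of $\R^{2n}$ given
by
\[
 L=\Z^n\times\{0\},\qquad \Lambda=\Z^{2n},\qquad H=\{z:y\in\Z^n\}.
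\]
Since $g\Lambda=\Lambda$, the coordinates $x$ and $b$ give isomorphisms
$\Lambda/L\cong\Z^n$ and $H/\Lambda\cong\R^n/\Z^n$. Define
\begin{align*}
 \kappa(z_1,z_2)&=a_1\cdot x_2-y_1\cdot b_2,\\
 \omega(z_1,z_2)&=x_1^t\theta x_2+\kappa(z_1,z_2)
   =(a_1-\theta x_1)\cdot x_2-y_1\cdot b_2.
\end{align*}
Both forms are alternating by \eqref{eq:two-facts}, and $\kappa$ is integral on
$\Lambda$. The last expression for $\omega$ gives
\begin{align}
 \omega(z_1,z_2)&\equiv(a_1-\theta x_1)\cdot x_2\pmod\Z,
   &&z_1\in H,\ z_2\in\Lambda,\label{eq:pair-Lambda}\\
 \omega(\gamma(y_1),z_2)&=-y_1\cdot b_2,
   &&y_1\in\Z^n,\ z_2\in H.\label{eq:pair-gamma}
\end{align}

Let $w=\rho(W^t)^{-1}$. By \eqref{eq:hyp}, $w^k=I_{2n}$, and in the two sets of
coordinates $w$ is the map
\[
 (a,x)\longmapsto((W^t)^{-1}a,\,Wx),\qquad\qquad
 (b,y)\longmapsto(P^{-1}b,\,P^ty).
\]
Thus $w$ preserves $L$, $\Lambda$, $H$, $\kappa$, $\omega$ and the graph
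$\{a=\theta x\}$. As this graph is also $\{b=\theta'y\}$, the second
description of $w$ yields
\begin{equation}\label{eq:P}
 P^k=I_n,\qquad P\theta'P^t=\theta',\qquad w\gamma(y)=\gamma(P^ty).
\end{equation}

The Weyl relations involve $\omega/2$, so $\kappa$ contributes signs on
$\Lambda$. The next lemma removes them invariantly. A similar correction in
\cite[Section~4]{CK} uses the invertibility of $W-I_n$, which we can avoid.

\begin{lem}\label{lem:epsilon}
There is a function $\varepsilon:\Lambda\to\T$ such that
$\varepsilon\circ w=\varepsilon$ and
\begin{equation}\label{eq:epsilon}
 \varepsilon(z_1+z_2)=(-1)^{\kappa(z_1,z_2)}\varepsilon(z_1)\varepsilon(z_2).
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be the strictly upper triangular part of the matrix of $\kappa$, so
that $\kappa(z_1,z_2)=z_1^t(K-K^t)z_2$. Then $\varepsilon_0(z)=(-1)^{z^tKz}$
satisfies \eqref{eq:epsilon}. So does $\varepsilon_0\circ w$, and hence
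$z\mapsto\varepsilon_0(wz)/\varepsilon_0(z)$ is a character of $\Lambda$. It is
trivial on the vectors fixed by $w$. It therefore has the form
$z\mapsto\psi(wz-z)$ for a character $\psi$ of $(w-I_{2n})\Lambda$. Extend
$\psi$ to a character of $\Lambda$, and take $\varepsilon=\varepsilon_0/\psi$.
\end{proof}

Give $H\times\T$ the product
\[
 (z_1,\lambda_1)(z_2,\lambda_2)
 =\bigl(z_1+z_2,\ \lambda_1\lambda_2\,e(\tfrac12\omega(z_1,z_2))\bigr).
\]
The commutator of these two elements is $e(\omega(z_1,z_2))\in\T$. For
$z\in\Lambda$ put $j(z)=(z,\varepsilon(z))$. By \eqref{eq:epsilon},
\begin{equation}\label{eq:j}
 j(z_1)j(z_2)=\sigma_\theta(x_1,x_2)\,j(z_1+z_2).
\end{equation}
Hence $j(L)$ is a discrete subgroup meeting $\T$ trivially, and it is central
by \eqref{eq:pair-Lambda}. Define
\[
 \G=(H\times\T)/j(L),\qquad \D=(\Lambda\times\T)/j(L),
\]
and write $[z,\lambda]$ for the class of $(z,\lambda)$. Then $\G/\T=H/L$,
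$\D/\T=\Lambda/L$ and $\G/\D=H/\Lambda$. For $x,y\in\Z^n$, set
\[
 u_x=[\,j(0,x)\,],\qquad v_y=[\gamma(y),1].
\]
The group $\D$ is the disjoint union of the cosets $\T u_x$. From \eqref{eq:j}
and \eqref{eq:pair-gamma} we obtain
\begin{equation}\label{eq:weyl}
 u_{x_1}u_{x_2}=\sigma_\theta(x_1,x_2)\,u_{x_1+x_2},\qquad
 v_{y_1}v_{y_2}=\overline{\sigma_{\theta'}(y_1,y_2)}\,v_{y_1+y_2}.
\end{equation}
The automorphism $(z,\lambda)\mapsto(wz,\lambda)$ of $H\times\T$ takes $j(z)$
to $j(wz)$. It descends to an automorphism $\varphi$ of $\G$ with
\begin{equation}\label{eq:phi}
 \varphi^k=\id,\qquad \varphi|_\T=\id,\qquad
 \varphi(u_x)=u_{Wx},\qquad \varphi(v_y)=v_{P^ty}.
\end{equation}

\begin{prp}\label{prp:heisenberg}
The group $\G$ is a Heisenberg group, and the centralizer $\D'$ of $\D$ is the
disjoint union of the cosets $\T v_y$, $y\in\Z^n$.
\end{prp}

\begin{proof}
By \eqref{eq:pair-gamma}, $\chi_{v_y}([z_2,\lambda])=e(-y\cdot b_2)$. As $y$
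runs through $\Z^n$, these functions run exactly once through the characters of
$\G/\D\cong\R^n/\Z^n$. In particular, the cosets $\T v_y$ are distinct and lie
in $\D'$.

Conversely, let $[z,\lambda]\in\D'$. Then $a-\theta x\in\Z^n$ by
\eqref{eq:pair-Lambda}, so $z$ is congruent modulo $L$ to $(\theta x,x)$. This
point lies in $H$ and on the graph, so it belongs to $\gamma(\Z^n)$. This
proves the description of $\D'$. If $\chi_s$ is trivial, then $s\in\D'$, and
the first paragraph gives $s\in\T$. Thus $s\mapsto\chi_s$ is injective on
$\G/\T$.

For surjectivity, let $\chi$ be a character of $H/L$. Its restriction to
$\Lambda$ is $z_2\mapsto e(r\cdot x_2)$ for some $r\in\R^n$. Subtract from
$(r,0)$ the point of the graph with the same $y$-coordinate. The resulting
point $z$ has $y=0$ and $a-\theta x=r$. So $z\in H$, and $\chi_{[z,1]}$ agrees
with $\chi$ on $\Lambda$ by \eqref{eq:pair-Lambda}. The quotient of the two is
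a character of $\G/\D$, which is some $\chi_{v_{y'}}$ by the first paragraph.
\end{proof}

\section{The equivariant bimodule}\label{sec:bimodule}

Until the final proof, $\G$ is an arbitrary Heisenberg group, $\D\supseteq\T$
is a closed subgroup with centralizer $\D'$, and $\varphi$ is a topological
automorphism of $\G$ satisfying
\[
 \varphi^k=\id,\qquad\varphi|_\T=\id,\qquad\varphi(\D)=\D.
\]
Then $\varphi$ preserves $\D'$. Having finite order, it also preserves the Haar
measures of $\G$, $\D$ and $\D'$. Composition with $\varphi^{-1}$ defines
automorphisms of their group algebras and of $C_0(\G/\D)\rtimes\G$. We denote
all of them by $\varphi_*$. They send $\delta_s$ to $\delta_{\varphi(s)}$, and
so fix $q_\pm$.

The four formulas of Theorem~\ref{thm:imprimitivity} involve only the group
operations and Haar measures. Therefore
\[
 \U\xi=\xi\circ\varphi^{-1},\qquad\xi\in C_c(\G),
\]
extends to $X$ and makes it a $\Z_k$-equivariant bimodule. Since $\T$ is
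central in $\G$ and acts trivially on $\G/\D$, the projection $q_+$ is a
central multiplier of both coefficient algebras, and $q_+\xi=\xi q_+$. Hence
\begin{equation}\label{eq:qX}
 q_+X\ \text{ is a $\Z_k$-equivariant }\
 q_+\bigl(C_0(\G/\D)\rtimes\G\bigr)\text{--}C^*_+(\D)\
 \text{ imprimitivity bimodule.}
\end{equation}
We now identify the algebra on the left.

\begin{lem}\label{lem:split}
There is an isomorphism
\[
 q_+\bigl(C_0(\G/\D)\rtimes\G\bigr)\cong C^*_-(\D')\otimes_{\max}C^*_+(\G)
\]
that carries $\varphi_*$ to $\varphi_*\otimes\varphi_*$.
\end{lem}

\begin{proof}
Call the two sides $B_1$ and $B_2$. By a representation of a group we mean here
a strictly continuous unitary representation in a multiplier algebra. By
\eqref{eq:dual}, $C_0(\G/\D)$ is the group algebra of $\D'/\T$, with
$s\in\D'$ corresponding to the function $\chi_s$. Left translation by $h$
multiplies $\chi_s$ by $\overline{\chi_s(h)}$. So $B_1$ is universal for pairs
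$(m,\pi)$ of representations of $\D'$ and $\G$ such that $m(\lambda)=1$ and
$\pi(\lambda)=\lambda$ on $\T$, and
\begin{equation}\label{eq:covariance}
 \pi(h)\,m(s)\,\pi(h)^*=\overline{\chi_s(h)}\,m(s),\qquad h\in\G,\ s\in\D'.
\end{equation}
The algebra $B_2$ is universal for commuting pairs $(N,\pi)$ of representations
of $\D'$ and $\G$ such that $N(\lambda)=\bar\lambda$ and $\pi(\lambda)=\lambda$
on $\T$.

The formula $m(s)=N(s)\pi(s)$ is a bijection between these two kinds of pairs.
Indeed, $\pi(h)\pi(s)\pi(h)^*=\overline{\chi_s(h)}\pi(s)$, so
\eqref{eq:covariance} holds exactly when each $N(s)$ commutes with $\pi(\G)$.
In that case $m(s_1)m(s_2)=N(s_1)N(s_2)\pi(s_1s_2)$, so $m$ is multiplicative
exactly when $N$ is. The conditions on $\T$ also correspond.

The universal properties now give nondegenerate homomorphisms
$\Phi:B_1\to M(B_2)$ and $\Psi:B_2\to M(B_1)$ whose extensions are inverse to
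each other. With products denoting closed linear spans,
\[
 \Phi(B_1)=\Phi(\Psi(B_2)B_1)=B_2\,\Phi(B_1)=B_2,
\]
so $\Phi$ is an isomorphism onto $B_2$. Finally,
$\chi_s\circ\varphi^{-1}=\chi_{\varphi(s)}$. Thus $\varphi_*$ replaces the
universal pair $(m,\pi)$ by $(m\circ\varphi,\pi\circ\varphi)$, and hence
replaces $N$ by $N\circ\varphi$.
\end{proof}

The case $\D=\T$ gives the Stone--von Neumann--Mackey theorem (compare
\cite{Ma,BK}).

\begin{cor}\label{cor:svn}
The algebra $C^*_+(\G)$ is isomorphic to the algebra $\K(\mathcal H)$ of
compact operators on a nonzero Hilbert space $\mathcal H$.
\end{cor}

\begin{proof}
For $\D=\T$ we have $\D'=\G$ and $C^*_+(\D)=\C$. By \eqref{eq:qX} and
Lemma~\ref{lem:split}, the algebra $C^*_-(\G)\otimes_{\max}C^*_+(\G)$ is Morita
equivalent to $\C$, so it is the algebra of compact operators on a nonzero
Hilbert space. Choose irreducible representations $N$ and $\pi$ of the two
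factors. Then $N\otimes\pi$ is irreducible, so it is faithful and has compact
values. The same then holds for $\pi$, and an irreducible
$\mathrm C^*$-algebra of compact operators contains all of them.
\end{proof}

\begin{prp}\label{prp:duality}
There is a $C^*_-(\D')$--$C^*_+(\D)$ imprimitivity bimodule that is
$\Z_k$-equivariant for the actions $\varphi_*$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:split} and Corollary~\ref{cor:svn}, the left algebra in
\eqref{eq:qX} is $C^*_-(\D')\otimes\K(\mathcal H)$, with the action
$\varphi_*\otimes\varphi_*$. On $\K(\mathcal H)$, the automorphism $\varphi_*$
is conjugation by a unitary whose $k$th power is scalar. This unitary has
finite spectrum, so it has an eigenvector. The rank-one projection $p$ onto
that eigenvector is fixed by $\varphi_*$. Then $1\otimes p$ is a full invariant
multiplier projection, and its corner is $C^*_-(\D')$ with the action
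$\varphi_*$. Consequently
\[
 E=(1\otimes p)\,q_+X
\]
is a $C^*_-(\D')$--$C^*_+(\D)$ imprimitivity bimodule. It is invariant under
$\U$, and the restriction of $\U$ inherits $\U^k=\id$ and the four covariance
identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $P$ are in \eqref{eq:P}. Take $\G$, $\D$ and $\varphi$
from Section~\ref{sec:group}. They satisfy the assumptions of this section by
Proposition~\ref{prp:heisenberg} and \eqref{eq:phi}. The group $\D/\T\cong\Z^n$
is discrete, and so is $\D'/\T$, being dual to the compact group $\G/\D$. They
have the coset representatives $u_x$ and $v_y$, respectively. By
\eqref{eq:weyl}, the universal properties therefore give isomorphisms
\[
 A_\theta\cong C^*_+(\D),\quad U^\theta_x\mapsto q_+\delta_{u_x},
 \qquad\qquad
 A_{g\theta}\cong C^*_-(\D'),\quad U^{g\theta}_y\mapsto q_-\delta_{v_y}.
\]
In the second, the complex conjugate in \eqref{eq:weyl} disappears because
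$q_-\delta_\lambda=\bar\lambda q_-$. By \eqref{eq:phi}, these isomorphisms take
$\alpha_W$ and $\alpha_{P^t}$ to $\varphi_*$. Proposition~\ref{prp:duality}
supplies the equivariant bimodule, and Theorem~\ref{thm:combes} gives the
equivalence of the crossed products.
\end{proof}

\section{Applications}\label{sec:app}

Chakraborty and Kundu \cite[Section~5]{CK} produce families of equivalent
crossed products from matrices commuting with $\rho(W^t)$. Their argument now
applies to every $W$ of finite order.

\begin{cor}\label{cor:family}
Let $\theta\in\mathcal T_n(\R)$ and $W\in\GL_n(\Z)$ satisfy
$W^t\theta W=\theta$ and $W^k=I_n$. Let $C$ be an integral skew-symmetric
matrix such that $WCW^t=C$ and $I_n+C\theta$ is invertible. Then
$\theta'=\theta(I_n+C\theta)^{-1}$ satisfies $W^t\theta'W=\theta'$, and
\[
 A_{\theta'}\rtimes_{\alpha_W}\Z_k\sim_M A_\theta\rtimes_{\alpha_W}\Z_k.
\]
\end{cor}

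\begin{proof}
The matrix
$g=\left(\begin{smallmatrix}I_n&0\\C&I_n\end{smallmatrix}\right)$
lies in $\SO(n,n|\Z)$, commutes with $\rho(W^t)$, and has $g\theta=\theta'$.
Apply Theorem~\ref{thm:main} with $P=W^t$.
\end{proof}

\begin{exa}
Let $W$ permute the standard basis of $\Z^3$ cyclically. It fixes $(1,1,1)$, so
it is excluded by the hypotheses of \cite[Theorem~1.1]{CK}. The matrix
$S=W-W^t$ is skew-symmetric, commutes with the orthogonal matrix $W$, and
satisfies $S^3=-3S$. Take $\theta=rS$ and $C=-\ell S$, where $r\in\R$,
$\ell\in\Z$ and $1+3\ell r\neq0$. Then $I_3+C\theta$ is the identity on the
kernel of $S$ and the scalar $1+3\ell r$ on its range.
Corollary~\ref{cor:family} gives
\[
 A_{r'S}\rtimes_{\alpha_W}\Z_3\sim_M A_{rS}\rtimes_{\alpha_W}\Z_3,
 \qquad r'=\frac{r}{1+3\ell r}.
\]
\end{exa}

\end{document}
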